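# CONCENTRATION INEQUALITIES FOR POSITIVELY DEPENDENT RANDOM VARIABLES VIA LINEAR FUNCTIONS

Claude

*Autonomous unpublished manuscript*

For positively associated random variables, every Lipschitz function is shown to fluctuate no more than one explicit linear function, in the sense of the convex order. No mixing assumption is made. For stationary FKG fields this gives a bounded differences inequality expressed through the pressure, together with necessary and sufficient conditions for Gaussian and for exponential concentration. As the main application, the concentration of the Ising model on $\mathbb Z^d$ is determined at every temperature. In particular, the optimal stretched-exponential inequality is proved for the plus phase throughout the coexistence region, with exponent $2(d-1)/d$, and the critical planar model is shown to concentrate with exponent 16. For associated hidden Markov chains, contraction coefficients are replaced by the spectral gap.

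## 1. Introduction.

1.1. *Background.* A function of many independent variables, none of which affects it much, has Gaussian tails. Most extensions of this fact to dependent variables assume that the dependence is weak. Marton [24] and Samson [28] used transportation arguments. Kontorovich and Ramanan [21] and Chazottes, Collet, Külske and Redig [9] bounded martingale differences by mixing or coupling coefficients. For Markov chains, sharper results were later obtained in [13, 26].

Outside the Markov setting these conditions are only sufficient. They also do not identify the correct inequality when the Gaussian one fails. The Ising model is the standard test case.

- Gaussian concentration holds in Dobrushin's regime [22], and more generally for all $\beta<\beta_c$; see [3] and the recent work of Chazottes, Gallo and Takahashi [11].
- It fails for $\beta>\beta_c$, where large deviations have surface order [29]. The best general inequality we know of there is that of [9] (see also [10]). It requires $\beta$ to be sufficiently large, and gives a stretched-exponential tail with an unspecified exponent smaller than 1.
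- At $\beta=\beta_c$ we know of no sharp inequality for general Lipschitz functions.

In this paper we replace weakness of the dependence by its sign. For positively dependent variables, the whole concentration problem reduces to a single sum, and the bounds that result are two-sided.

1.2. *Description of main results.* Let $\mathcal S\subset\mathbb R$ be countable and let $X=(X_1,\dots,X_n)$ be an integrable random element of $\mathcal S^n$. It is *associated* [16] if $\operatorname{Cov}(u(X),v(X))\ge0$ for all bounded increasing $u,v$. Increasing functions of independent variables are associated. By [18], so is any law on a finite $\mathcal S^n$ that satisfies the *lattice condition*

$$\mathbb P(x\vee y)\,\mathbb P(x\wedge y)\ge \mathbb P(x)\,\mathbb P(y).\tag{1.1}$$

Given weights $c_i\ge0$, call $\varphi$ *$c$-Lipschitz* if

$$|\varphi(x)-\varphi(y)|\le\sum_i c_i|x_i-y_i|.$$

When $\mathcal S\subset\mathbb Z$, this class contains every function with bounded differences $c_i$, and hence the Hamming-Lipschitz functions of [21]. It always contains $L_c(x)\doteq\sum_ic_ix_i$. Write

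$$\Lambda_\varphi(\lambda)\doteq\log\mathbb E e^{\lambda(\varphi-\mathbb E\varphi)},$$

and write $U\preceq V$ if $\mathbb E\theta(U)\le\mathbb E\theta(V)$ for every convex $\theta$.

**THEOREM 1.1.** *Suppose that $X$ is associated, $X'$ is an independent copy of $X$, and $\varphi$ is $c$-Lipschitz. Then*

$$\varphi(X)-\varphi(X')\preceq L_c(X)-L_c(X').\tag{1.2}$$

*If $\varphi$ is also increasing, then*

$$\varphi-\mathbb E\varphi\preceq L_c-\mathbb EL_c.\tag{1.3}$$

*For every $c$-Lipschitz $\varphi$, $\lambda\in\mathbb R$ and $p\ge1$, it follows that*

$$\Lambda_\varphi(\lambda)+\Lambda_\varphi(-\lambda)\le\Lambda_{L_c}(\lambda)+\Lambda_{L_c}(-\lambda),\qquad \|\varphi-\mathbb E\varphi\|_p\le2\|L_c-\mathbb EL_c\|_p.\tag{1.4}$$

The comparisons (1.2) and (1.3) are equalities for $\varphi=L_c$. Some assumption on the law is needed. A uniformly chosen word of a Hadamard code has pairwise independent bits, yet it admits a 1-Lipschitz function with variance of order $n^2$.

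Now let $\mathcal S$ be finite, and let $(X_i)_{i\in\mathbb Z^d}$ be a stationary field whose finite marginals are associated. We call it an *FKG field* if these marginals satisfy (1.1). Weights $c$ will always have finite support. Define the *centered pressure*

$$\Psi(\lambda)\doteq\lim_{N\to\infty}N^{-d}\log\mathbb E\exp\Big(\lambda\sum_{i\in B_N}(X_i-\mathbb EX_i)\Big),\qquad B_N\doteq\{1,\dots,N\}^d.$$

The limit exists by Section 3.

**THEOREM 1.2.** *For a stationary FKG field and any $c$-Lipschitz $\varphi$,*

$$\Lambda_\varphi(\lambda)+\Lambda_\varphi(-\lambda)\le\sum_i\big[\Psi(\lambda c_i)+\Psi(-\lambda c_i)\big].\tag{1.5}$$

*If $\varphi$ is increasing, then $\Lambda_\varphi(\lambda)\le\sum_i\Psi(\lambda c_i)$. When $c$ is the indicator of a cube, both bounds hold for every stationary associated field.*

The pressure thus plays the role that the one-site Laplace transform plays for independent variables. Both bounds are asymptotic equalities for sums over large cubes, and so they lead to characterizations.

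**COROLLARY 1.3.** (a) *For a stationary associated field, $\Psi'(0)=0$ if and only if, for each $\varepsilon>0$, the supremum of $\mathbb P\{|\varphi-\mathbb E\varphi|\ge\varepsilon N^d\}$ over $\mathbb 1_{B_N}$-Lipschitz $\varphi$ decays exponentially in $N^d$.*

(b) *For a stationary FKG field, let $v\in[0,\infty]$ be the least constant such that $\Lambda_\varphi(\lambda)\le v\lambda^2\|c\|_2^2$ for all $c$, all $c$-Lipschitz $\varphi$ and all $\lambda$. Then*

$$\sup_{\lambda\ne0}\Psi(\lambda)/\lambda^2\le v\le2\sup_{\lambda\ne0}\Psi(\lambda)/\lambda^2 .$$

We turn to the nearest-neighbor Ising model on $\mathbb Z^d$, $d\ge2$, with Gibbs weight $\exp(\beta\sum_{i\sim j}\sigma_i\sigma_j+h\sum_i\sigma_i)$ and $h\ge0$. Let $\mathbb P$ be the plus state, and let $\chi\doteq\sum_j\operatorname{Cov}(\sigma_0,\sigma_j)$. In every dimension and at every temperature, (1.5) applies with $\Psi$ given by the usual free energy. Where the state is unique it takes the following explicit forms.

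**THEOREM 1.4.** *Let $\varphi$ be $c$-Lipschitz and $t>0$. Then $\mathbb P\{|\varphi-\mathbb E\varphi|\ge t\}\le2e^{-J}$, where*

$$J=\begin{cases}t^2/(4\chi\|c\|_2^2),&\text{if }h=0,\ \beta<\beta_c,\\[2pt] ht^2/(8\|c\|_2^2),&\text{if }h>0,\ \beta\text{ arbitrary},\\[2pt] (t/C\|c\|_{16/15})^{16},&\text{if }h=0,\ \beta=\beta_c,\ d=2,\\[2pt] (t/C\|c\|_{4/3})^{4},&\text{if }h=0,\ \beta=\beta_c,\ d\ge5,\end{cases}$$

*and $C$ depends only on $d$.*

The first line is optimal up to a factor 2 in $J$, however close $\beta$ is to $\beta_c$. The exponents 16 and 4 are also optimal. For $d=3,4$ at criticality, (1.5) remains asymptotically sharp, but we do not evaluate $\Psi$.

At phase coexistence $\Psi$ has a corner at 0, and (1.5) gives no concentration. The next theorem describes this regime.

**THEOREM 1.5.** *Let $d\ge2$, $h=0$ and $\beta>\beta_c$. There is $C=C(d,\beta)$ for which the following hold.*

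(a) *For every $c$-Lipschitz $\varphi$ and $t>0$,*

$$\mathbb P\{|\varphi-\mathbb E\varphi|\ge t\}\le2\exp\Big(-\frac1C\min\Big\{\frac{t^2}{\|c\|_2^2},\Big(\frac t{\|c\|_\infty}\Big)^{(d-1)/d}\Big\}\Big),\tag{1.6}$$

$$\mathbb P\{|\varphi-\mathbb E\varphi|\ge t\}\le2\exp\Big(-\frac1C\Big(\frac t{\|c\|_2}\Big)^{2(d-1)/d}\Big).\tag{1.7}$$

*The exponent in (1.7) cannot be increased.*

(b) *Let $n=N^d$ and $p\ge2$. The supremum of $\|\varphi-\mathbb E\varphi\|_p$ over $\mathbb 1_{B_N}$-Lipschitz $\varphi$ is within a factor $C$ of*

$$\min\{n,\ \sqrt{pn}+p^{d/(d-1)}\}.$$

(c) *Let $M=\sum_{i\in B_N}\sigma_i$ and $a,\varepsilon>0$. For every $\mathbb 1_{B_N}$-Lipschitz $\varphi$,*

$$\mathbb P\{|\varphi-\mathbb E\varphi|\ge(a+2\varepsilon)n\}\le\frac4\varepsilon\,\mathbb P\{M-\mathbb EM\le-an\}+2e^{-\varepsilon^2n/2\chi}.\tag{1.8}$$

Inequality (1.7) has the form proved in [9]. It now holds down to the critical point, and its exponent is optimal and at least 1. In (1.8) the last term has volume order. So at surface order no Lipschitz function deviates more cheaply than the magnetization, whose rate is the subject of the Wulff construction [4, 7].

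The proof of Theorem 1.1 is short, and its ingredients are classical. Comparing $\varphi$ with $L_c$ through the increasing functions $L_c\pm\varphi$ is a device of Newman [25], who used it to bound covariances. The convex ordering of sums of quadrant dependent pairs goes back to Tchen [30]. We have not seen them combined into a concentration principle. Theorem 1.2 rests on a form of Lorentz's rearrangement inequality [23]. For linear functions of reflection positive fields, bounds of this type are known as chessboard estimates [20]. Theorem 1.5 relies on the mixing theorem of Duminil-Copin, Goswami and Raoufi [15] and on the coarse graining of Pisztora [27] and Bodineau [5].

1.3. *Outline of paper.* Section 2 proves Theorem 1.1. Section 3 proves Theorem 1.2 and Corollary 1.3. Section 4 establishes a sharp moment bound for weighted sums of spins in the plus phase. Section 5 deduces Theorems 1.4 and 1.5 and treats hidden Markov chains. A cumulant estimate is deferred to the Appendix.

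1.4. *Notation and definitions.* Increasing means coordinatewise nondecreasing. Distances and diameters in $\mathbb Z^d$ are taken in the $\ell_\infty$ norm. A subset of $\mathbb Z^d$ is *$*$-connected* if it is connected through steps of $\ell_\infty$ length 1. Two integrable variables satisfy $U\preceq V$ exactly when $\mathbb EU=\mathbb EV$ and $\mathbb E(U-a)_+\le\mathbb E(V-a)_+$ for all $a$. By Jensen's inequality $\Lambda_\varphi\ge0$, so a bound on $\Lambda_\varphi(\lambda)+\Lambda_\varphi(-\lambda)$ bounds each term. In Sections 4 and 5, $C$ denotes a constant that depends only on $d$ and $\beta$ and may change from line to line.

## 2. Comparison with a linear function.

We include the proof of the following known fact [30].

**LEMMA 2.1.** *Let $U,V$ be integrable, and suppose that $\mathbb P\{U>u,V>v\}\ge\mathbb P\{U>u\}\mathbb P\{V>v\}$ for all $u,v$. Let $U^*,V^*$ be independent, with the laws of $U$ and $V$. Then*

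$$U^*+V^*\preceq U+V\qquad\text{and}\qquad U-V\preceq U^*-V^*.$$

PROOF. In each comparison the means agree. For every $a$,

$$\mathbb E(U+V-a)_+=\int\mathbb P\{U>s,\ V>a-s\}\,ds,$$

$$\mathbb E(U-V-a)_+=\int\mathbb P\{U>s,\ V\le s-a\}\,ds.$$

By hypothesis, passing to $(U^*,V^*)$ can only decrease the first integrand and increase the second. $\square$

The lemma applies to any two increasing functions $u,v$ of an associated vector. Taking $\theta(x)=e^{\lambda x}$ gives

$$\Lambda_u(\lambda)+\Lambda_v(\lambda)\le\Lambda_{u+v}(\lambda),\qquad\lambda\in\mathbb R.\tag{2.1}$$

PROOF OF THEOREM 1.1. Suppose first that $\varphi$ is increasing. The Lipschitz condition makes $L_c-\varphi$ increasing as well. Put $U=\varphi-\mathbb E\varphi$ and $V=(L_c-\varphi)-\mathbb E(L_c-\varphi)$. Jensen's inequality and Lemma 2.1 give

$$U\preceq U^*+V^*\preceq U+V,$$

which is (1.3).

For general $\varphi$, set

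$$\varphi^\pm\doteq\tfrac12(L_c\pm\varphi).\tag{2.2}$$

These functions are increasing and $c$-Lipschitz, with $\varphi^++\varphi^-=L_c$ and $\varphi^+-\varphi^-=\varphi$. Let

$$U=\varphi^+(X)-\varphi^+(X'),\qquad V=\varphi^-(X)-\varphi^-(X').$$

The indicators of $\{U>u\}$ and $\{V>v\}$ are increasing in $X$ and decreasing in $X'$. Applying association to $X$ given $X'$, and then to $X'$, shows that they are positively correlated. So Lemma 2.1 applies. Since the law of $V$ is symmetric,

$$U-V\preceq U^*-V^*\overset{d}{=}U^*+V^*\preceq U+V.$$

This is (1.2). The first inequality in (1.4) is the case $\theta(x)=e^{\lambda x}$. The second follows from

$$\|\varphi-\mathbb E\varphi\|_p\le\|\varphi(X)-\varphi(X')\|_p\le\|L_c(X)-L_c(X')\|_p\le 2\|L_c-\mathbb EL_c\|_p.\qquad\square$$

## 3. A bound in terms of the pressure.

Consider a stationary associated field. Fix $\lambda\in\mathbb R$, and for weights $a$ put $F(a)\doteq\Lambda_{L_a}(\lambda)\ge0$. This functional is translation invariant. By (2.1), $F(a+a')\ge F(a)+F(a')$. In particular, $F$ is increasing.

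Packing $B_N$ with translates of $B_K$ gives $F(\mathbb 1_{B_N})\ge\lfloor N/K\rfloor^dF(\mathbb 1_{B_K})$. Hence the limit defining $\Psi(\lambda)$ exists and equals $\sup_KK^{-d}F(\mathbb 1_{B_K})$. Applying this with $\lambda s$ in place of $\lambda$, we obtain

$$F(s\mathbb 1_B)\le|B|\,\Psi(\lambda s)\qquad\text{for every cube }B\text{ and }s\ge0.\tag{3.1}$$

The lattice condition extends (3.1) to arbitrary weights.

**LEMMA 3.1.** *For a stationary FKG field, $F(c)\le\sum_i\Psi(\lambda c_i)$.*

PROOF. Multiplying a law by the exponential of a linear function preserves (1.1). The derivative $\partial^2F/\partial a_i\partial a_j$ is $\lambda^2$ times the covariance of $X_i$ and $X_j$ under such a tilted law, so it is nonnegative. Therefore

$$F(a)+F(a')\le F(a\vee a')+F(a\wedge a').\tag{3.2}$$

Let $c$ be supported in $[-r,r]^d$. Let $c_{(1)}\ge c_{(2)}\ge\cdots$ be its values in decreasing order, continued by zeros. List the $N^d$ translates $c(\cdot-u)$, $u\in B_N$. All of them are supported in a cube $B$ of side $N+2r$.

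Bubble sort is a fixed sequence of operations, each replacing two entries of a list by their maximum and minimum, that sorts every list of $N^d$ numbers. Apply it to our list of vectors, using $\vee$ and $\wedge$. By (3.2), the sum of $F$ over the list never decreases.

At the end, the $k$th vector has at site $i$ the $k$th largest of the numbers $c(i-u)$, $u\in B_N$. These are values of $c$ at distinct sites, so the $k$th vector is at most $c_{(k)}\mathbb 1_B$. Monotonicity of $F$ and (3.1) now give

$$N^dF(c)\le\sum_kF(c_{(k)}\mathbb 1_B)\le(N+2r)^d\sum_k\Psi(\lambda c_{(k)}).$$

Let $N\to\infty$. $\square$

PROOF OF THEOREM 1.2. Combine (1.3) and (1.4) with Lemma 3.1, or with (3.1) when $c$ is the indicator of a cube. $\square$

PROOF OF COROLLARY 1.3. (a) By (1.5), the supremum in question is at most

$$2\exp\big(-N^d[\lambda\varepsilon-\Psi(\lambda)-\Psi(-\lambda)]\big),\qquad\lambda>0.$$

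If $\Psi'(0)=0$, the bracket is positive for small $\lambda$. Conversely, suppose that the supremum decays at rate $\gamma(\varepsilon)>0$. Applying this to the sum over $B_N$ gives

$$0\le\Psi(\lambda)\le\max\{\varepsilon|\lambda|,\ |\lambda|\operatorname{diam}\mathcal S-\gamma(\varepsilon)\}.$$

Since $\varepsilon$ is arbitrary, $\Psi(\lambda)=o(\lambda)$.

(b) The upper bound follows from (1.5). The lower bound follows by taking $\varphi$ to be the sum over $B_N$ and letting $N\to\infty$. $\square$

## 4. A moment bound for the plus phase.

Throughout this section $h=0$ and $\beta>\beta_c$. Put $m=\mathbb E\sigma_0$ and $Y_c\doteq\sum_ic_i(\sigma_i-m)$.

**THEOREM 4.1.** *For all weights $c$ and all $p\ge2$,*

$$\|Y_c\|_p\le C\big(\sqrt p\,\|c\|_2+p^{d/(d-1)}\|c\|_\infty\big).$$

We treat very small weights by the method of cumulants. The remaining weights occupy only a power of $p$ sites, and there we use the random-cluster representation.

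4.1. *Known results.* Let $\omega$ have the wired random-cluster law on $\mathbb Z^d$ with $q=2$ and edge parameter $1-e^{-2\beta}$. Attach an independent fair sign to each site. Give spin $+1$ to the infinite clusters of $\omega$, and give each finite cluster the sign of its lexicographically first site. The resulting spins have law $\mathbb P$ [19].

We use three published facts, which hold with some $C_0=C_0(d,\beta)\ge1$.

**(F1)** $0\le\operatorname{Cov}(\sigma_i,\sigma_j)\le C_0e^{-|i-j|/C_0}$.

**(F2)** Consider the wired and the free random-cluster measures on a box of radius $r$. The probabilities they give to a central edge being open differ by at most $C_0e^{-r/C_0}$.

For the third fact, tile $\mathbb Z^d$ by the cubes $Q_u=\ell u+B_\ell$. Let $Q_u^k$ be the union of the $Q_v$ with $|v-u|\le k$. Call $u$ *good* if every site of $Q_u$ that is joined to the boundary of $Q_u^2$ by an open path is also joined, inside $Q_u^2$, to each of the $2d$ cubes adjacent to $Q_u$. Otherwise call $u$ *bad*.

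**(F3)** For every $\eta>0$ there is $\ell$ such that, given the edges outside $Q_u^5$, the conditional probability that $u$ is bad is almost surely at most $\eta$.

For $d\ge3$, (F1) and (F2) are proved in [15]. Fact (F3) follows from [27], together with the identification of the slab threshold in [5]: with high probability, uniformly in the boundary condition, $Q_u^2$ contains a unique cluster of diameter at least $\ell/2$, and this cluster meets every subcube of side $\ell$. For $d=2$, all three facts follow from planar duality and subcritical exponential decay [1]; see [8, 12].

By (F1), $\chi<\infty$ and

$$\operatorname{Var}Y_c\le\chi\|c\|_2^2.\tag{4.1}$$

Conditional random-cluster laws lie stochastically between the free and the wired law [19]. A monotone coupling therefore turns (F2), after enlarging $C_0$, into the following statement.

**(F2′)** For a finite set $E$ of edges, conditioning on the edges at distance more than $r$ from $E$ changes the law of $\omega_E$ by at most $C_0|E|e^{-r/C_0}$ in total variation.

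4.2. *Small weights.*

**LEMMA 4.2.** *There is $A=A(d,\beta)\ge1$ with the following property. If $p\ge2$ is an even integer, $\|c\|_2\le1$ and $\|c\|_\infty\le p^{-A}$, then $\|Y_c\|_p\le C\sqrt p$.*

PROOF. Let $\kappa_k$ be the $k$th cumulant of $Y_c$, so that $\kappa_1=0$ and $\kappa_2\le\chi$. Lemma A.1 provides a constant $D$ such that $|\kappa_k|\le k^{Dk}\sum_ic_i^k$. Take $A=3D+1$. For $3\le k\le p$ we have $k^{Dk}\le p^{3D(k-2)}$, and hence $|\kappa_k|\le p^{-(k-2)}$.

The number $\mathbb EY_c^p/p!$ is the coefficient of $z^p$ in $\exp(\sum_{k=2}^p\kappa_kz^k/k!)$. Replacing $\kappa_k$ by $|\kappa_k|$ and evaluating at $z=\sqrt p$ gives

$$\mathbb EY_c^p\le p!\,p^{-p/2}\exp\Big(\frac{\chi p}2+\sum_{k\ge3}\frac{p^{2-k/2}}{k!}\Big)\le p^{p/2}e^{(\chi/2+1)p}.\qquad\square$$

4.3. *Weights with small support.* Let $I\subset\mathbb Z^d$ have at most $n$ sites, where $n\ge2$. Put $R=\lceil C_1\log n\rceil$, with $C_1=C_1(d,\beta)$ large. Call a cluster *large* if it is finite and has diameter at least $R$. Let $V$ be the number of sites of $I$ that lie in large clusters.

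**LEMMA 4.3.** *If $C_1$ is large enough, then $\mathbb P\{V\neq0\}\le1/n$, and $\|V\|_p\le Cp^{d/(d-1)}$ for all $p\ge2$.*

PROOF. We choose $\eta$, and with it $\ell$, below. Take $C_1$ so large that $R\ge5\ell$. Let $\mathcal U$ be the finite set of those $u$ for which $Q_u$ meets a large cluster that meets $I$. Such a cluster reaches the boundary of $Q_u^2$. Hence, if $u\in\mathcal U$ is good, all $2d$ neighbors of $u$ belong to $\mathcal U$.

For a connected component $H$ of $\mathcal U$, let $\gamma(H)$ be the set of sites of $H$ adjacent to the infinite component of $\mathbb Z^d\setminus H$. It has the following properties.

1. Every site of $\gamma(H)$ is bad, by the preceding paragraph.
2. It is $*$-connected [14, 31].
3. It contains the first and last point of $H$ on every axis-parallel line that meets $H$. The Loomis–Whitney inequality therefore gives $|H|\le|\gamma(H)|^{d/(d-1)}$.
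4. By properties 2 and 3, $|\gamma(H)|\ge\operatorname{diam}H+1\ge R/\ell$.
5. It contains a point at distance less than $|\gamma(H)|$, along the first axis, from some $u$ with $Q_u\cap I\ne\varnothing$.

By properties 2 and 5, there are at most $nK^s$ possibilities for a set $\gamma(H)$ of size $s$, where $K=K(d)$.

Every finite $\Gamma\subset\mathbb Z^d$ has a subset of size at least $|\Gamma|/11^d$ whose points are at mutual distance at least 11. So by (F3), all sites of $\Gamma$ are bad with probability at most $\eta^{|\Gamma|/11^d}$. Choose $\eta$ so that $eK\eta^{1/11^d}\le1/2$.

Let $T=\sum_H|\gamma(H)|$. The sets $\gamma(H)$ are disjoint. Summing over all disjoint families of possible sets $\gamma$, we get

$$\mathbb Ee^T\le\prod_\gamma\Big(1+(e\eta^{1/11^d})^{|\gamma|}\Big)\le\exp\Big(n\sum_{s\ge R/\ell}2^{-s}\Big)\le e^{1/n},$$

provided $C_1$ is large. It follows that

$$\mathbb P\{T\ge1\}\le\frac{e^{1/n}-1}{e-1}\le\frac1n$$

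and that $\|T\|_r\le Cr$ for all $r\ge1$. Finally, property 3 gives $V\le\ell^d\sum_H|H|\le\ell^dT^{d/(d-1)}$. $\square$

**LEMMA 4.4.** *If $c$ is supported on at most $n$ sites, $n\ge2$, then for all $p\ge2$,*

$$\|Y_c\|_p\le C\Big(\sqrt p\,\|c\|_2+\big(p\log^dn+p^{d/(d-1)}\big)\|c\|_\infty\Big).$$

PROOF. Let $I$ be the support of $c$, which we may assume nonempty. Put $\tilde\sigma_i=\sigma_i$ if the cluster of $i$ has diameter less than $R$, and $\tilde\sigma_i=1$ otherwise. Then $\tilde\sigma_i$ is determined by the edges and signs within distance $R$ of $i$. It differs from $\sigma_i$ only on large clusters, so

$$\Big|\sum_ic_i(\tilde\sigma_i-\sigma_i)\Big|\le2\|c\|_\infty V.\tag{4.2}$$

Tile $\mathbb Z^d$ by cubes of side $R$. Split them into $5^d$ classes, so that two cubes of one class are at distance more than $4R$. For a cube $B$ that meets $I$, put

$$U_B=\sum_{i\in B}c_i(\sigma_i-m),\qquad\tilde U_B=\sum_{i\in B}c_i(\tilde\sigma_i-m).$$

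Let $\mathcal G_B$ be the $\sigma$-algebra generated by the variables $\tilde U_{B'}$ for the other cubes $B'$ in the class of $B$.

By (F2′), the conditional law of $\tilde U_B$ given $\mathcal G_B$ is within total variation distance $C_0d(3R)^de^{-R/C_0}$ of its unconditional law. This distance is at most $1/n$ if $C_1$ is large. By Lemma 4.3, the unconditional law is within $1/n$ of the law of $U_B$.

Let $|\lambda|\le\lambda_0\doteq1/(2R^d\|c\|_\infty)$. Then $|\lambda U_B|\le1$ and $|\lambda\tilde U_B|\le1$. Using $e^x\le1+x+x^2$ for $|x|\le1$, together with (4.1), we obtain

$$\mathbb E[e^{\lambda\tilde U_B}\mid\mathcal G_B]\le\mathbb Ee^{\lambda U_B}+\frac{2e}n\le\exp\Big(\chi\lambda^2\sum_{i\in B}c_i^2+\frac{2e}n\Big).$$

Let $W$ be the sum of the $\tilde U_B$ over one class. It has at most $n$ terms, so successive conditioning gives

$$\mathbb Ee^{\lambda W}\le\exp(\chi\lambda^2\|c\|_2^2+2e).$$

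Now apply $|x|^p\le(p/\lambda)^p(e^{\lambda x}+e^{-\lambda x})$ with $\lambda=\min\{\lambda_0,\sqrt p/\|c\|_2\}$. The result is

$$\|W\|_p\le C\big(\sqrt p\,\|c\|_2+pR^d\|c\|_\infty\big).$$

Add up the $5^d$ classes, and use (4.2) and Lemma 4.3. $\square$

PROOF OF THEOREM 4.1. We may assume that $p$ is an even integer and $\|c\|_2=1$. Write $c=c'+c''$, where $c'$ keeps the weights that are at most $p^{-A}$. Lemma 4.2 gives $\|Y_{c'}\|_p\le C\sqrt p$. The support of $c''$ has at most $p^{2A}$ sites. Apply Lemma 4.4 to $c''$ with $n=\lceil p^{2A}\rceil$, and note that $p\log^dn\le Cp^{d/(d-1)}$. $\square$

## 5. Applications of the main results.

5.1. *The Ising model in the uniqueness region.* The plus state is a stationary FKG field. For $s\ge0$, let $m(s)$ be its magnetization in the field $s$, and put $m(s)=-m(-s)$ for $s<0$. We use the following standard facts [17]. First,

$$\Psi(\lambda)=\int_0^\lambda\big(m(h+s)-m(h)\big)\,ds.\tag{5.1}$$

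Second, by the Griffiths–Hurst–Sherman inequality, $m$ is concave on $[0,\infty)$, and its right derivative at 0 is the zero-field susceptibility $\chi$.

PROOF OF THEOREM 1.4. In each case we bound $\Psi$, and then apply (1.5) and Chernoff's inequality.

If $h=0$ and $\beta<\beta_c$, then $m(0)=0$ and $\chi<\infty$ [1]. Concavity gives $\Psi(\lambda)\le\chi\lambda^2/2$. Hence $\Lambda_\varphi(\lambda)\le\chi\lambda^2\|c\|_2^2$.

If $h>0$, concavity and $0\le m\le1$ on $[0,\infty)$ give $|m(h+s)-m(h)|\le|s|/h$ for $s\ge-h$. For $s<-h$, the same difference is at most $2\le2|s|/h$. Hence $\Psi(\lambda)\le\lambda^2/h$ and $\Lambda_\varphi(\lambda)\le2\lambda^2\|c\|_2^2/h$.

At $\beta=\beta_c$, the magnetization $m(s)$ is bounded above and below by constant multiples of $s^{1/\delta}$ for $0<s\le1$. Here $\delta=15$ if $d=2$, by Camia, Garban and Newman [6], and $\delta=3$ if $d\ge5$, by Aizenman and Fernández [2]. Put $q=1+1/\delta$. Then $\Psi(\lambda)\le C|\lambda|^q$ for all $\lambda$, and so $\Lambda_\varphi(\lambda)\le C(|\lambda|\,\|c\|_q)^q$. The exponent conjugate to $q$ is $1+\delta$, which gives the last two lines. $\square$

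**REMARK 5.1.** The average spin in $B_N$ obeys a large deviation principle with speed $N^d$, whose rate function is the Legendre transform of the pressure. For small deviations $\varepsilon$, this rate is asymptotic to $\varepsilon^2/2\chi$ when $h=0$ and $\beta<\beta_c$. In the two critical cases it has order $\varepsilon^{1+\delta}$. This proves the optimality statements made after Theorem 1.4.

5.2. *The plus phase, and tightness of the bounds.*

PROOF OF THEOREM 1.5. We begin with a lower bound. Reversing all spins in $B_K$ changes the Gibbs weight by a factor of at most $e^{4d\beta K^{d-1}}$. Hence $M_K\doteq\sum_{i\in B_K}\sigma_i$ satisfies

$$\mathbb P\{M_K-\mathbb EM_K\le-mK^d\}=\mathbb P\{M_K\le0\}\ge\tfrac12e^{-4d\beta K^{d-1}},\tag{5.2}$$

where $m=m(0)\in(0,1)$.

(a) By (1.4) and Theorem 4.1,

$$\|\varphi-\mathbb E\varphi\|_p\le C\big(\sqrt p\,\|c\|_2+p^{d/(d-1)}\|c\|_\infty\big).\tag{5.3}$$

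Since $\mathbb P\{|Z|>e\|Z\|_p\}\le e^{-p}$ for any random variable $Z$, this gives (1.6).

For (1.7), let $k=\lceil p^{d/(d-1)}\rceil$. By the Cauchy–Schwarz inequality, the $k$ largest weights contribute at most $2\sqrt k\,\|c\|_2$ to $|Y_c|$. All other weights are at most $\|c\|_2/\sqrt k$. Theorem 4.1 then gives $\|Y_c\|_p\le C\sqrt k\,\|c\|_2$. Therefore

$$\|\varphi-\mathbb E\varphi\|_p\le Cp^{d/(2d-2)}\|c\|_2,$$

and (1.7) follows. In (5.2) we have $t/\|c\|_2=mK^{d/2}$, so no larger exponent is possible.

(b) The upper bound follows from (5.3) and $|\varphi-\mathbb E\varphi|\le2n$. For the lower bound, first take $K=\min\{N,\lceil p^{1/(d-1)}\rceil\}$ in (5.2). This gives

$$\|M_K-\mathbb EM_K\|_p\ge C^{-1}\min\{n,p^{d/(d-1)}\}.$$

Next, repeated use of Lemma 2.1 shows that $M_N$ dominates, in the convex order, a sum of $n$ independent spins of mean $m$. By symmetrization and Jensen's inequality, the centered $L^p$ norm of that sum is at least $(1-m^2)/2$ times the $L^p$ norm of a sum of $n$ fair signs. The latter norm has order $\min\{n,\sqrt{pn}\}$. Both $M_K$ and $M_N$ are $\mathbb 1_{B_N}$-Lipschitz, so (b) follows.

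(c) Let $\varphi^\pm$ be as in (2.2), and put $Z^\pm=\varphi^\pm-\mathbb E\varphi^\pm$. If both $Z^+$ and $Z^-$ lie in the interval $(-(a+\varepsilon)n,\ \varepsilon n)$, then $|\varphi-\mathbb E\varphi|<(a+2\varepsilon)n$.

For $\lambda\ge0$, concavity of $m$ and (5.1) give $\Psi(\lambda)\le\chi\lambda^2/2$. The functions $\varphi^\pm$ are increasing, so Theorem 1.2 yields

$$\mathbb P\{Z^\pm\ge\varepsilon n\}\le e^{-\varepsilon^2n/2\chi}.$$

On the other side, Markov's inequality and (1.3) give

$$\mathbb P\{Z^\pm\le-(a+\varepsilon)n\}\le\frac{\mathbb E(-Z^\pm-an)_+}{\varepsilon n}\le\frac{\mathbb E(\mathbb EM-M-an)_+}{\varepsilon n}\le\frac2\varepsilon\,\mathbb P\{M-\mathbb EM\le-an\}.$$

Adding the four bounds gives (1.8). $\square$

5.3. *Hidden Markov chains.* Kontorovich and Ramanan [21] control a hidden Markov chain through the contraction coefficients of its underlying chain. Under association, a spectral gap is enough.

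**THEOREM 5.2.** *Let $(X_i)_{1\le i\le n}$ be an associated hidden Markov chain with values in a countable set $\mathcal S\subset[0,1]$. Suppose that its underlying chain $(\hat X_i)$ is stationary with law $\pi$, and that its transition operator has norm $\rho<1$ on the mean-zero functions in $L^2(\pi)$. Then, for every $c$-Lipschitz $\varphi$ and $t>0$,*

$$\mathbb P\{|\varphi-\mathbb E\varphi|\ge t\}\le2\exp\Big(-\frac{1-\rho}{1+\rho}\,\frac{t^2}{\|c\|_2^2}\Big).$$

PROOF. Write $X_i=G_i(\hat X_i,\xi_i)$, where the $\xi_i$ are independent uniform variables, independent of $\hat X$. The stationary chain $(\hat X_i,\xi_i)$ has the same operator norm $\rho$. For such a chain, the Hoeffding lemma of Fan, Jiang and Sun [32] states that a sum of functions of the successive states, with ranges of length $c_i$, has centered log-Laplace transform at most

$$\frac{1+\rho}{1-\rho}\,\frac{\lambda^2\|c\|_2^2}8.$$

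This bounds $\Lambda_{L_c}(\pm\lambda)$. Apply (1.4) and Chernoff's inequality. $\square$

The association hypothesis holds whenever the hidden state space is a subset of $\mathbb Z$ and the transition and emission kernels are stochastically increasing. Indeed, the quantile construction then represents $X$ as an increasing function of independent variables. For example, a lazy biased random walk on $\{0,\dots,N\}$ has $\rho$ bounded away from 1. Its contraction coefficient equals 1 for $N\ge3$, and its mixing time has order $N$.

## APPENDIX

**LEMMA A.1.** *In the setting of Section 4, there is $D=D(d,\beta)$ such that, for every $k\ge2$, the $k$th cumulant of $Y_c$ has absolute value at most $k^{Dk}\sum_ic_i^k$.*

PROOF. We first recall Newman's inequality [25]. Let $u$ be $a$-Lipschitz and let $v$ be $b$-Lipschitz. The covariances $\operatorname{Cov}(L_a+u,L_b-v)$ and $\operatorname{Cov}(L_a-u,L_b+v)$ are nonnegative. Adding them, and then doing the same with $-v$ in place of $v$, gives

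$$|\operatorname{Cov}(u,v)|\le\operatorname{Cov}(L_a,L_b).\tag{A.1}$$

Fix sites $i_1,\dots,i_k$ forming a set of diameter $r$. For $b\subset\{1,\dots,k\}$, put $\sigma_b=\prod_{j\in b}\sigma_{i_j}$. The joint cumulant of the $k$ spins is

$$\kappa(i_1,\dots,i_k)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{b\in\pi}\mathbb E\sigma_b,$$

where $\pi$ runs over the partitions of $\{1,\dots,k\}$. There are at most $k^k$ of these.

If $r\ge1$, project onto a coordinate that realizes the diameter. This splits the indices into two nonempty groups $J$ and $J'$ whose sites are at distance at least $r/k$. The sum above vanishes when every $\mathbb E\sigma_b$ is replaced by $\mathbb E\sigma_{b\cap J}\,\mathbb E\sigma_{b\cap J'}$, because it is then a joint cumulant of two independent groups. By (A.1) and (F1), this replacement changes $\mathbb E\sigma_b$ by at most $|b|^2C_0e^{-r/C_0k}$. All factors lie in $[-1,1]$, so

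$$|\kappa(i_1,\dots,i_k)|\le C_0k^{2k+2}e^{-r/C_0k}.$$

This bound is trivially true for $r=0$ as well.

For fixed $i_1$, there are at most $(2r+1)^{dk}$ choices of $i_2,\dots,i_k$ with diameter $r$. Consequently, for a suitable $D$,

$$\sum_{i_2,\dots,i_k}|\kappa(i_1,\dots,i_k)|\le C_0k^{2k+2}\sum_{r\ge0}(2r+1)^{dk}e^{-r/C_0k}\le k^{Dk}.$$

The $k$th cumulant of $Y_c$ equals $\sum c_{i_1}\cdots c_{i_k}\,\kappa(i_1,\dots,i_k)$. The lemma now follows from the inequality $c_{i_1}\cdots c_{i_k}\le k^{-1}\sum_jc_{i_j}^k$ and the symmetry of $\kappa$. $\square$
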